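\documentclass[final,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\gldim{gldim}
\DeclareMathOperator\wdim{wdim}
\DeclareMathOperator\fd{fd}
\DeclareMathOperator\pd{pd}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\lk{lk}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\sep{sep}
\DeclareMathOperator\Spec{Spec}
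\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\cO{\mathcal O}
\newcommand\be{\mathbf e}
\newcommand\inv{^{-1}}
\newcommand\bL{\overline{\Lambda}}
\newcommand\hA{\widehat{A}}

\title{Global dimension of twisted generalized Weyl algebras and their fixed rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E10, 16W22, 16W50, 16S32, 16P40, 52C40}
\keywords{Global dimension, twisted generalized Weyl algebra, fixed ring, lopsided set, tiled order}

\begin{document}

\begin{abstract}
We determine the global dimension of the twisted generalized Weyl algebras (TGWAs), of any rank and any type, that are flat over a commutative noetherian domain. Each prime of the base ring cuts the grading lattice into chambers. We show that the global dimension is finite exactly when the base is regular of finite dimension and the chambers form lopsided sets, in the sense of Lawrence, whose walls cross normally. In that case the algebra is noetherian, and its global dimension is given by a formula involving heights, Leray numbers, and crossed products over residue fields. The criterion holds for a larger class of graded rings, and the formula for its noetherian members. We use this to prove a Shephard--Todd--Chevalley theorem for diagonal actions on TGWAs.
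\end{abstract}

\maketitle

\section{Introduction}

The Shephard--Todd--Chevalley Theorem says when a fixed ring of a polynomial ring is regular. To ask the same question for a family of noncommutative algebras, one must first know which of its members have finite global dimension. Stafford settled this for the primitive quotients of $U(\mathfrak{sl}_2)$ \cite{St}. Hodges, Jordan, and Bavula extended his result to generalized Weyl algebras (GWAs) of rank one \cite{Ho,Jo,Ba}. Diagonal fixed rings of these algebras are again GWAs \cite{JW}, so the same results apply to them; see for example \cite{GH}. In higher rank, Musson and Van den Bergh treated central quotients of torus invariants of Weyl algebras \cite{MV}.

Much less is known for the twisted generalized Weyl algebras (TGWAs) of Mazorchuk and Turowska \cite{MT}. In their study of fixed rings, Gaddis and Rosso showed that a TGWA $A$ of type $(A_1)^n$ over $R$ satisfies $\gldim R\le \gldim A\le \gldim R+n$, provided both dimensions are finite \cite[Theorem 4.11]{GR}. The survey \cite{Ga} records that no general criterion is available. The following example shows that one cannot simply test each of the $n$ directions in turn.

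\begin{example}\label{ex.intro}
Let $R=\CC[h_1,h_2]$ and $\sigma_i(h_j)=h_j-\delta_{ij}$. For $c\in\CC$, let $A(c)$ be the rank two TGWA with all $\mu_{ij}=1$ and
\[ t_1=h_1(h_1-h_2-c),\qquad t_2=h_2(h_1-h_2-c-1).\]
This is a ring of twisted differential operators on the projective plane. The curves $t_i=0$ are singular, so both rank one subalgebras $R(\sigma_i,t_i)$ have infinite global dimension. However, $\gldim A(c)$ is infinite only for $c\in\{0,-1\}$. It equals $4$ for the other integers, and $2$ for $c\notin\ZZ$. The explanation is that three lines cut $\ZZ^2$ into six regions when $c\in\{0,-1\}$, and into seven for the other integers (Example \ref{ex.plane}).
\end{example}

We solve the problem for all TGWAs that are flat over a commutative noetherian domain. Flatness is automatic over a Dedekind domain and in type $(A_1)^n$. Thus our results cover GWAs of every rank over such domains, multiparameter quantized Weyl algebras, and noncommutative Kleinian fiber products. There is no restriction on the characteristic or on the automorphisms. We make no claim about TGWAs that are not flat.

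In Section \ref{sec.tgwa} we place flat TGWAs in a class of graded rings that also contains their fixed rings and the domains studied in \cite{MV}. We attach to such a ring a tiled order at each prime of the base. Section \ref{sec.finite} contains our first main result, Theorem \ref{thm.finite}, which gives necessary and sufficient conditions for finite global dimension. The essential condition is that the chambers form a \emph{lopsided} set, a notion introduced by Lawrence to study the orthants met by a convex set \cite{La}.

In Section \ref{sec.formula} we prove the formula
\[ \gldim A=\max_{\fp\in\Spec R}\big(\hgt\fp+\lambda(\fp)+\gldim D_\fp\big)\]
(Theorem \ref{thm.formula}). Here $\lambda(\fp)$ is the Leray number of a finite simplicial complex and $D_\fp$ is a crossed product over the residue field. The formula requires $A$ to be noetherian. In Section \ref{sec.walls} we show that every flat TGWA of finite global dimension is noetherian (Theorem \ref{thm.noeth}), and we evaluate the formula for GWAs and for Kleinian fiber products.

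Finally, Section \ref{sec.fix} treats fixed rings under a class of groups that includes the non-modular diagonal actions of \cite{GR}. We show that finite global dimension is preserved if and only if the part of the group acting on the base has reflection groups as inertia groups, and the part rescaling the generators defines a Galois extension (Theorem \ref{thm.stc}).

Several ideas come from elsewhere. The description of weight modules by chambers appears in \cite{MV,Ha}, and related algebras are attached to generic arrangements and oriented matroid programs in \cite{BLPW,KoM}. Modulo the maximal ideal, our orders are the distance algebras that underlie magnitude homology \cite{HW,IM,CX}, where convex subsets and retracts are standard tools \cite{HW,BK}. The reduction to one prime at a time by means of flat dimension is modeled on Goodearl's work on differential operator rings \cite{Go}.

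\subsection*{Notation}
Throughout, $\kk$ is a field and $\Gamma=\ZZ^n$, with standard basis $\be_1,\dots,\be_n$. The residue field at a prime $\fp$ is $\kappa(\fp)$. We write $\pd$, $\fd$, and $\wdim$ for projective, flat, and weak global dimension. Some of our rings have enough idempotents in place of an identity. Modules over such rings are unitary, and all modules are left modules unless stated otherwise.

\section{Twisted generalized Weyl algebras and their local orders}\label{sec.tgwa}

In this section we introduce the rings to be studied and reduce the finiteness of their global dimension to a local question.

\begin{definition}
Let $R$ be a commutative noetherian $\kk$-algebra that is a domain. Let $\sigma_1,\dots,\sigma_n$ be commuting $\kk$-algebra automorphisms of $R$, let $t_1,\dots,t_n\in R$ be nonzero, and let $\mu_{ij}\in\kk^\times$. Adjoin to $R$ generators $X_i^\pm$ of degree $\pm\be_i$ with relations
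\[ X_i^\pm r=\sigma_i^{\pm1}(r)X_i^\pm,\quad X_i^-X_i^+=t_i,\quad X_i^+X_i^-=\sigma_i(t_i),\quad X_i^+X_j^-=\mu_{ij}X_j^-X_i^+\ \ (i\ne j).\]
The \emph{TGWA} $A=\mathcal A_\mu(R,\sigma,t)$ is the quotient of this algebra by the largest graded ideal that vanishes in degree zero. We always assume that $R\to A$ is injective. We call $A$ \emph{flat} if it is flat as an $R$-module.
\end{definition}

A TGWA is a domain with $A_0=R$. Moreover, $A_g$ is spanned over $R$ by the words $X_{i_1}^-\cdots X_{i_k}^-X_{j_1}^+\cdots X_{j_l}^+$ of degree $g$ in which no index occurs with both signs \cite[Theorem 2.12]{GR}. Hence $A_g$ is finitely generated and torsion-free of rank one, and $A$ is flat if and only if each $A_g$ is an invertible $R$-module. This holds if $R$ is Dedekind, and it holds in type $(A_1)^n$ by \cite[Theorem 4.2]{GR}.

\begin{definition}
Let $A$ be a $\Gamma$-graded domain such that $R=A_0$ is commutative and noetherian. We say $A$ is \emph{crystalline} if each $A_g$ is an invertible $R$-module and there is an action $g\mapsto\sigma^g$ of $\Gamma$ on $R$ with $ar=\sigma^g(r)a$ for $a\in A_g$ and $r\in R$. We say $A$ is \emph{reversible} if
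\begin{equation}\label{eq.rev}
A_gA_hA_{-g-h}=A_{g+h}A_{-h}A_{-g}\qquad\text{for all } g,h\in\Gamma.
\end{equation}
\end{definition}

The first term is adapted from \cite{NaV}, where the $A_g$ are free. Condition \eqref{eq.rev} holds whenever $A$ has an anti-automorphism that fixes $R$ pointwise and negates degrees. Both properties pass to $A^{(\Gamma')}=\bigoplus_{g\in\Gamma'}A_g$ for any subgroup $\Gamma'$.

\begin{lemma}\label{lem.rev}
For a word $u$ in the $X_i^\pm$, let $u^*$ be obtained by reversing $u$ and changing all signs. If $u$ has degree zero, then $u^*\in\kk^\times u$. Consequently, every TGWA is reversible.
\end{lemma}
\begin{proof}
Interchanging adjacent letters $X_i^+$ and $X_j^-$ with $i\ne j$ changes both $u$ and $u^*$ by nonzero scalars. If $u$ is nonempty, such moves bring some pair $X_i^+,X_i^-$ together. Indeed, move the negative letters to the left, and if this is never blocked, move the first positive letter back to the left. So we may assume $u=u_1vu_2$, where $v=v^*$ is $X_i^+X_i^-$ or $X_i^-X_i^+$. With $g=\deg u_1=\deg u_2^*$, we have $u=\sigma^g(v)u_1u_2$ and $u^*=\sigma^g(v)(u_1u_2)^*$. The first claim follows by induction on length. The operation $*$ exchanges the words generating the two sides of \eqref{eq.rev}.
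\end{proof}

\subsection{Local orders}
Let $A$ be reversible and crystalline, and let $K$ be the fraction field of $R$. Choose nonzero $u_x\in A_x$ for $x\in\Gamma$. These are units in $K\otimes_RA$, and we set
\[ \Lambda_{xy}=u_x\inv A_{x-y}u_y\subset K,\qquad \delta(x,y)=\Lambda_{xy}\Lambda_{yx}=\sigma^{-x}(A_{x-y}A_{y-x})\subset R.\]
Let $\Lambda$ be the $R$-algebra of finitely supported $\Gamma\times\Gamma$ matrices with $(x,y)$-entry in $\Lambda_{xy}$, and let $e_x$ be its diagonal idempotents. Graded $A$-modules are the same as $\Lambda$-modules, by way of $e_xM=M_x$.

For $\fp\in\Spec R$, write $x\sim_\fp y$ if $\delta(x,y)\not\subset\fp$. This says that $e_x$ and $e_y$ are isomorphic idempotents of $\Lambda\otimes R_\fp$. The equivalence classes are the \emph{$\fp$-chambers}, and $T_\fp$ denotes the set of them. Keeping one index from each chamber gives an $R_\fp$-algebra $\Lambda_\fp$ that is Morita equivalent to $\Lambda\otimes R_\fp$. Note that translation by $g$ takes $\fp$-chambers to $\sigma^{-g}(\fp)$-chambers.

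\begin{lemma}\label{lem.local}
The ring $A$ has finite (left or right) global dimension if and only if $s=\sup_\fp\wdim\Lambda_\fp$ is finite. In this case $R$ is regular of finite Krull dimension.
\end{lemma}
\begin{proof}
Every one-sided ideal of $A$ is countably generated, even over $R$. By \cite{Je}, both global dimensions are therefore at most $\wdim A+1$. Flatness is local over $R$, so $s=\wdim\Lambda$. A graded module is flat if and only if it is flat in the graded category \cite{NV}, so $s$ is the supremum of $\fd_A$ on graded modules. For any $A$-module $M$, the module $M\otimes_\ZZ\ZZ\Gamma$ is graded, where $a\in A_g$ sends $m\otimes x$ to $am\otimes(g+x)$. The Koszul resolution of $\ZZ$ over $\ZZ\Gamma$ gives a resolution of $M$ of length $n$ by direct sums of this module. Thus $s\le\wdim A\le s+n$.

For $x\in T_\fp$, there is a simple $\Lambda_\fp$-module equal to $\kappa(\fp)$ at $x$ and zero elsewhere. Since $\Lambda_\fp$ is free over $R_\fp$, we get $\fd_{R_\fp}\kappa(\fp)\le s$.
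\end{proof}

Suppose now that $R$ is regular. For a prime $\fq$ of height one, let $d_\fq(x,y)$ be the $\fq$-adic valuation of $\delta(x,y)$. Write $\Lambda_{xy}\Lambda_{yz}=I\Lambda_{xz}$ with $I$ an ideal of $R$. By \eqref{eq.rev}, $\Lambda_{xy}\Lambda_{yz}\Lambda_{zx}=\Lambda_{xz}\Lambda_{zy}\Lambda_{yx}$, and therefore $I^2\delta(x,z)=\delta(x,y)\delta(y,z)$. So $d_\fq$ is a metric on $T_\fq$ in which all triangles have even perimeter.

Fix a generator $\pi_\fq$ of each height one prime of the factorial ring $R_\fp$. Let $[x,y]$ be the generator of the $(x,y)$-entry of $\Lambda_\fp$ that is a Laurent monomial in the $\pi_\fq$. Then
\begin{equation}\label{eq.mult}
[x,y][y,z]=\prod_{\fq\subset\fp}\pi_\fq^{(d_\fq(x,y)+d_\fq(y,z)-d_\fq(x,z))/2}\,[x,z].
\end{equation}

For a TGWA these metrics can be read off from the $t_i$. Give the edge $\{x,x+\be_i\}$ of $\ZZ^n$ the \emph{label} $\sigma^{-x}(t_i)$. The label of a lattice path is the product of the labels of its edges.

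\begin{lemma}\label{lem.paths}
Let $A$ be a TGWA over a regular domain. Suppose that for all $\fp,x,y$ there is a path from $y$ to $x$ whose label divides, in $R_\fp$, the label of every other such path. Then $A$ is flat, and this label generates $\delta(x,y)R_\fp$.
\end{lemma}
\begin{proof}
Paths from $y$ to $x$ correspond to words $u$ of degree $x-y$, and the label of $u$ is $\sigma^{-x}(uu^*)$. By Lemma \ref{lem.rev}, two such words satisfy $(vu^*)^2\in\kk^\times(uu^*)(vv^*)$. Now $v=ru$ with $r=(vu^*)/(uu^*)$. If the label of $u$ divides that of $v$, then $\sigma^{-x}(r)^2\in R_\fp$, so $\sigma^{-x}(r)\in R_\fp$. Thus $u$ generates $A_{x-y}$ locally. The same identity shows that the label of $u$ divides every generator $\sigma^{-x}(v'v^*)$ of $\delta(x,y)$.
\end{proof}

\section{Finite global dimension}\label{sec.finite}

In this section we decide when the orders \eqref{eq.mult} have finite weak global dimension. Let $(S,\fm,\kappa)$ be a regular local ring of dimension $d$. A bar denotes reduction modulo $\fm$.

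In a metric space $(T,\rho)$, we say $y$ lies \emph{between} $x$ and $z$ if $\rho(x,y)+\rho(y,z)=\rho(x,z)$. A \emph{metric order} on $T$ is an associative $S$-algebra $\Lambda$ with basis $[x,y]$, for $x,y\in T$, such that $[x,y][y',z]=0$ for $y\ne y'$, while $[x,y][y,z]$ equals $[x,z]$ if $y$ lies between $x$ and $z$ and lies in $\fm[x,z]$ otherwise. For example, $\Lambda_\fp$ is a metric order for $\rho=\sum_{\fq\subset\fp}d_\fq$. We write $e_x=[x,x]$, and $L_x$ for the left or right simple module at $x$. For finite $C\subset T$, set $e_C=\sum_{x\in C}e_x$ and $\Lambda_C=e_C\Lambda e_C$.

\begin{lemma}\label{lem.antipodal}
Let $\Lambda$ be a metric order on $T$, and let $C\subset T$ be finite and nonempty. Suppose that for each $x\in C$ there is $x^-\in C$ such that all points of $C$ lie between $x$ and $x^-$.
\begin{enumerate}
\item The algebra $\bL_C$ is self-injective. Hence, if a $\Lambda_C$-module $M$ is free of finite rank over $S$ and has finite flat dimension, then $\overline M$ is projective.
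\item Suppose $\Lambda$ extends to a metric order on $T\sqcup\{v\}$, where $v$ lies between $x$ and $x^-$ for all $x\in C$. Suppose also that every point of $T$ between two points of $C\cup\{v\}$ belongs to $C$. Then $\wdim\Lambda=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Multiplication $e_{x^-}\bL_C\times\bL_Ce_x\to\kappa[x^-,x]$ is a perfect pairing, so each $\bL_Ce_x$ is injective. A finite flat resolution of $M$ reduces to one of $\overline M$, which is therefore projective.

(2) Let $M=\bigoplus_{z\in T}S[z,v]$ and suppose $\fd M<\infty$. For $x\in C$, the groups $\Tor_k^{\bL}(L_x,\overline M)=\Tor_k^\Lambda(L_x,M)$ vanish for large $k$. They are computed by the normalized bar complex over $\bigoplus_z\kappa e_z$. This has as basis the sequences $(x,x_1,\dots,x_k,v)$ with $x_i\in T$ and consecutive terms distinct. Its differential is the alternating sum of the deletions of those $x_i$ that lie between their neighbors.

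By hypothesis, the sequences with all $x_i\in C$ span a direct summand of this complex. That summand computes $\Tor^{\bL_C}(L_x,e_C\overline M)$. Hence $e_C\overline M$ has finite projective dimension, and it is projective by (1). It has dimension one at each point of $C$, so it is generated by a single $[x,v]$. Then $x$ lies between $x^-$ and $v$, while $v$ lies between $x^-$ and $x$. This forces $\rho(x,v)=0$, a contradiction.
\end{proof}

We call a metric space a \emph{tree} if it is the vertex set of a tree with edges of length one.

\begin{lemma}\label{lem.tree}
Let $A$ be reversible and crystalline over a regular domain, and let $\fq$ be a prime of height one. If $\wdim\Lambda_\fq<\infty$, then $(T_\fq,d_\fq)$ is a tree.
\end{lemma}
\begin{proof}
Write $\rho=d_\fq$, $\pi=\pi_\fq$, and $\Lambda=\Lambda_\fq$. Suppose $\rho(x,y)=k\ge2$ and no third point lies between $x$ and $y$. Adjoin a point $v$ with
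\[\rho(z,v)=\min\{\rho(z,x)+1,\ \rho(z,y)+k-1\}.\]
The result is a metric with even perimeters, so \eqref{eq.mult} extends to it. Lemma \ref{lem.antipodal}(2) with $C=\{x,y\}$ gives a contradiction. Hence $\rho$ is the path metric of a connected graph, which is bipartite because perimeters are even.

Suppose this graph has a cycle, and let $C=(c_0,\dots,c_{2k-1})$ be a shortest one. It is well known that the graph retracts onto $C$ \cite{HN}. Explicitly, let $j(z)$ be the distance from $c_0$ to $z$ once the edge $c_{2k-1}c_0$ is removed, so that $j(c_i)=i$. Set $r(z)=c_{j(z)}$ if $j(z)<2k$. Otherwise let $r(z)$ be $c_{2k-2}$ or $c_{2k-1}$, according as $j(z)$ is even or odd. Then $r$ is a graph homomorphism fixing $C$. In particular, $\rho$ restricts to the cycle metric on $C$.

Regard the orders as linear categories. The rule
\[ [x,y]\mapsto\pi^{(\rho(x,y)-\rho(rx,ry))/2}[rx,ry]\]
is a functor $\Lambda\to\Lambda_C$ left inverse to the inclusion. So $\Tor^{\Lambda_C}(N,M)$ is a direct summand of $\Tor^\Lambda(r^*N,r^*M)$, and $\wdim\Lambda_C<\infty$. By Lemma \ref{lem.antipodal}(1), the kernel $M$ of $\Lambda_Ce_{c_0}\to L_{c_0}$ has projective reduction. As $M$ has rank one at each point, it is generated at a single point. But it needs a generator at each of the two neighbors of $c_0$, a contradiction.
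\end{proof}

\subsection{Lopsided sets}
Let $W$ be a set. Let $T\subset\{0,1\}^W$ be nonempty and such that $\sep(x,y)=\{w: x_w\ne y_w\}$ is finite for all $x,y\in T$. A \emph{face} $F$ of $\{0,1\}^W$ is obtained by letting a finite set $W(F)$ of coordinates vary and fixing the rest. The \emph{antipodal map} of $F$ changes all coordinates in $W(F)$. A \emph{cube} of $T$ is a face contained in $T$.

\begin{definition}[Lawrence \cite{La}]
The set $T$ is \emph{lopsided} if every face $F$ for which $T\cap F$ is nonempty and stable under the antipodal map of $F$ is a cube of $T$.
\end{definition}

This is one of several equivalent conditions in \cite{La}. A tree, embedded with one coordinate for each edge, is lopsided, and so is a finite product of trees. So is a cube with one vertex removed. A cube of dimension at least two with two opposite vertices removed is not. The next lemma is known (see \cite{BCK}), but the proof is short.

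\begin{lemma}\label{lem.contract}
If $T$ is lopsided and the face $F$ meets $T$, then the cell complex formed by the cubes of $T\cap F$ is contractible.
\end{lemma}
\begin{proof}
We use induction on $\dim F$, and may assume $F\not\subset T$. Then some $x\in T\cap F$ has its antipode outside $T$. So every cube of $T\cap F$ lies in a facet of $F$ containing $x$. Any intersection of these facets is a smaller face containing $x$. The result follows from the nerve lemma.
\end{proof}

Given elements $f_w\in\fm$, possibly zero, let $\Lambda(T,f)$ be the metric order for the Hamming metric defined by
\begin{equation}\label{eq.wall}
[x,y][y,z]=\prod_{w\,:\,x_w=z_w\ne y_w}f_w\ [x,z].
\end{equation}
We say $(T,f)$ has \emph{normal crossings} if, for every cube $Q$ of $T$, the family $(f_w)_{w\in W(Q)}$ is part of a regular system of parameters of $S$.

\begin{lemma}\label{lem.cube}
Let $\Omega=\Lambda(\{0,1\}^k,f)$. Then $\wdim\Omega<\infty$ if and only if $f_1,\dots,f_k$ is part of a regular system of parameters. In this case $\gldim\Omega\le d$.
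\end{lemma}
\begin{proof}
We have $\Omega=\Omega_1\otimes_S\cdots\otimes_S\Omega_k$ with $\Omega_i=\Lambda(\{0,1\},f_i)$. Suppose $f_1,\dots,f_d$ is a regular system of parameters. Tensor the complexes $\Omega_ie_{1-x_i}\to\Omega_ie_{x_i}$, given by right multiplication by $[1-x_i,x_i]$, with the Koszul complex on $f_{k+1},\dots,f_d$. At the point $x$ this is the Koszul complex on $f_1,\dots,f_d$. At any other point one of the factors is an isomorphism. So $\pd L_x\le d$ for all $x$. Since $\Omega$ is finite over $S$, we get $\gldim\Omega\le d$.

Conversely, let $\wdim\Omega<\infty$ and $k\ge1$. Let $I$ be the ideal generated by the idempotent $e=e_1\otimes1\otimes\cdots\otimes1$. Then $\Omega/I$ is the order of a $(k-1)$-cube over $S/(f_1)$. If $f_1=0$, then $\Omega/I$ is a nonzero $S$-free module that vanishes at some points, contrary to Lemma \ref{lem.antipodal}(1). So $f_1\ne0$, and $I\cong\Omega e\oplus\Omega e$ is projective. As $I=I^2$, the Tor groups of $\Omega/I$-modules are the same over $\Omega$ and over $\Omega/I$. Thus $\wdim\Omega/I<\infty$. Since $\Omega/I$ is free over $S/(f_1)$, the latter is regular, so $f_1\notin\fm^2$. The result follows by induction on $k$.
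\end{proof}

Let $\Lambda=\Lambda(T,f)$ and let $Q$ be a cube of $T$. For $y\in T$, let $y_Q$ be the point of $Q$ that agrees with $y$ on $W(Q)$. It lies between $y$ and every point of $Q$, so
\begin{equation}\label{eq.gate}
e_Q\Lambda e_y\cong\Lambda_Qe_{y_Q},\qquad e_y\Lambda e_Q\cong e_{y_Q}\Lambda_Q .
\end{equation}
Hence the bimodule $I_Q=\Lambda e_Q\otimes_{\Lambda_Q}e_Q\Lambda$ is projective on each side. There are natural maps $I_Q\to I_{Q'}\to\Lambda$ for $Q\subset Q'$. Set
\[ P_k=\bigoplus_{Q_0\subsetneq\cdots\subsetneq Q_k}I_{Q_0},\]
with differential the alternating sum of the maps that omit one cube of the chain.

\begin{lemma}\label{lem.res}
If $T$ is lopsided, then $P_\bullet\otimes_\Lambda M\to M\to0$ is exact for every $\Lambda$-module $M$.
\end{lemma}
\begin{proof}
By right projectivity it suffices to show that $e_xP_\bullet e_y\to e_x\Lambda e_y\to 0$ is exact for all $x,y$. This complex arises by base change from the analogous complex over $\ZZ[z_w:w\in W]$ with $f_w=z_w$. The latter is bounded below and consists of free modules, so it splits if it is exact. We may therefore work over $\ZZ[z]$.

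By \eqref{eq.gate}, $e_xI_Qe_y$ maps isomorphically onto the submodule generated by $\prod z_w\,[x,y]$. The product is over those $w\notin W(Q)$ for which $x_w=y_w$ differs from the value of $w$ on $Q$. Fix a monomial with support $V$, and let $F$ be the face through $x$ with $W(F)=V\cup\sep(x,y)$. The monomial lies in this submodule exactly when $Q$ meets $F$. So the corresponding graded piece of our complex is the augmented chain complex of the poset of cubes meeting $F$. The map $Q\mapsto Q\cap F$ is a deformation retraction onto the poset of cubes of $T\cap F$, which is contractible by Lemma \ref{lem.contract}.
\end{proof}

\begin{proposition}\label{prop.wall}
The order $\Lambda=\Lambda(T,f)$ has finite weak global dimension if and only if $T$ is lopsided and $(T,f)$ has normal crossings. In this case $\gldim\Lambda\le2d$.
\end{proposition}
\begin{proof}
Let $\wdim\Lambda<\infty$. If $T$ is not lopsided, choose a face $F$ with $C=T\cap F$ nonempty, proper, and stable under the antipodal map. Choose $v\in F\setminus T$. Formula \eqref{eq.wall} extends to $T\cup\{v\}$, and Lemma \ref{lem.antipodal}(2) gives a contradiction. By \eqref{eq.gate}, the functor $M\mapsto e_QM$ preserves flat resolutions, and every $\Lambda_Q$-module has the form $e_QM$. So $\wdim\Lambda_Q<\infty$, and Lemma \ref{lem.cube} gives normal crossings.

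Conversely, assume both conditions. Cubes have dimension at most $d$, so $P_\bullet$ has length at most $d$. Each $I_Q\otimes_\Lambda M=\Lambda e_Q\otimes_{\Lambda_Q}e_QM$ has projective dimension at most $d$, by \eqref{eq.gate} and Lemma \ref{lem.cube}. Now apply Lemma \ref{lem.res}.
\end{proof}

\begin{remark}\label{rem.proj}
This recovers the known fact that the projection of a lopsided set to a finite set $U$ of coordinates is lopsided. Indeed, after intersecting with a large face we may assume $W$ is finite. Let $S$ be $\QQ[z_w:w\in W]$ localized at the origin, and let $f_w=z_w$. The localization of $\Lambda(T,f)$ at $(z_w:w\in U)$ has finite global dimension and is Morita equivalent to the order of the projection.
\end{remark}

\subsection{The criterion}
Let $A$ be reversible and crystalline over a regular domain, and suppose $T_\fq$ is a tree for each $\fq$ of height one. A \emph{wall} is an edge of one of these trees. It divides $\Gamma$ into two \emph{sides}. Let $W_\fp$ be the set of walls that belong to primes $\fq\subset\fp$, and put $f_w=\pi_\fq$ when $w$ is an edge of $T_\fq$. Recording sides embeds $T_\fp$ in $\{0,1\}^{W_\fp}$. Since $d_\fq(x,y)$ counts the edges of $T_\fq$ that separate $x$ from $y$, formula \eqref{eq.mult} says that $\Lambda_\fp=\Lambda(T_\fp,f)$.

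\begin{theorem}\label{thm.finite}
Let $A$ be a flat TGWA or, more generally, a reversible crystalline ring. Then $A$ has finite global dimension if and only if the following hold:
\begin{enumerate}
\item $R$ is regular of finite Krull dimension;
\item $(T_\fq,d_\fq)$ is a tree for every prime $\fq$ of height one;
\item $T_\fp$ is lopsided and $(T_\fp,f)$ has normal crossings for every prime $\fp$.
\end{enumerate}
It suffices to check \textup{(3)} at maximal ideals.
\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{lem.local}, Lemma \ref{lem.tree}, and Proposition \ref{prop.wall}, in that order. Conversely, Proposition \ref{prop.wall} gives $\wdim\Lambda_\fp\le2\dim R$ for maximal $\fp$. The same bound holds for all $\fp$ by localization, and Lemma \ref{lem.local} applies.
\end{proof}

\section{A formula for the global dimension}\label{sec.formula}

We now compute the global dimension when it is finite. The following is in effect throughout this section.

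\begin{hypothesis}\label{hyp.formula}
The ring $A$ is reversible, crystalline, noetherian, and of finite global dimension.
\end{hypothesis}

The \emph{link} of $x\in T_\fp$ is the simplicial complex $\Delta_x$ whose faces are the sets $W(Q)$, for the cubes $Q$ containing $x$. It is finite, since the kernel of $\Lambda_\fp e_x\to L_x$ is finitely generated and needs a generator at each neighbor of $x$.

The \emph{Leray number} $\lambda(\Delta)$ of a finite simplicial complex, over a given field, is the largest $i\geq 0$ such that $\widetilde H_{i-1}(\Delta')\ne0$ for some induced subcomplex $\Delta'$. It is also the largest $i$ such that $\widetilde H_{i-1}(\lk\tau)\ne0$ for some face $\tau$, possibly empty \cite[Proposition 3.1]{KM}.

\begin{definition}
For $\fp\in\Spec R$, let $\lambda(\fp)$ be the Leray number over $\kappa(\fp)$ of the link of the $\fp$-chamber containing $0$. Set
\[ \Gamma_\fp=\{g\in\Gamma : \sigma^g(\fp)=\fp,\ g\sim_\fp0\},\qquad D_\fp=\bigoplus_{g\in\Gamma_\fp}A_g\otimes_R\kappa(\fp).\]
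\end{definition}

\begin{remark}\label{rem.cross}
The set $\Gamma_\fp$ is a subgroup, and $D_\fp$ is a crossed product of $\kappa(\fp)$ by $\Gamma_\fp$. So $D_\fp$ is noetherian and $\gldim D_\fp\le k=\rank\Gamma_\fp$. Equality holds for a skew group ring, because then $\Ext^k_{D_\fp}(\kappa(\fp),D_\fp)=H^k(\Gamma_\fp,D_\fp)\ne0$. If $\kappa(\fp)$ is central, then $\gldim D_\fp$ is the largest rank of a subgroup that spans a commutative subring, by a theorem of Brookes \cite{Br}. A term of this kind is unavoidable, since quantum tori are TGWAs.
\end{remark}

\begin{lemma}\label{lem.leray}
Let $\bL=\Lambda_\fp\otimes\kappa(\fp)$ and $x\in T_\fp$. The largest $i$ such that $\Ext^i_{\bL}(L_x,\bL e_y)\ne0$ for some $y$ is $\lambda(\Delta_x)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem.res} to $L_x$, over the field $\kappa(\fp)$ with all $f_w=0$. By \eqref{eq.gate},
\[ \Ext^j_{\bL}(I_Q\otimes L_x,\bL e_y)=\Ext^j_{\bL_Q}(e_QL_x,e_Q\bL e_y).\]
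This vanishes for $j>0$ by Lemma \ref{lem.antipodal}(1). For $j=0$ it is spanned by $[x,y]$ if $x\in Q$ and $W(Q)\subset\sep(x,y)$, and it is zero otherwise. The transition maps preserve $[x,y]$.

Hence $\Ext^*_{\bL}(L_x,\bL e_y)$ is the cohomology of the poset of cubes containing $x$, relative to the subposet where $W(Q)\not\subset\sep(x,y)$. The first poset has a least element. The second retracts, by $W(Q)\mapsto W(Q)\setminus\sep(x,y)$, onto the nonempty faces of the complex $\Delta_x-\sep(x,y)$ induced on the remaining vertices. Thus
\[ \Ext^i_{\bL}(L_x,\bL e_y)\cong\widetilde H^{i-1}\big(\Delta_x-\sep(x,y)\big),\]
which vanishes for $i>\lambda=\lambda(\Delta_x)$.

Choose a face $\tau$ with $\widetilde H_{\lambda-1}(\lk\tau)\ne0$. For $w\in\tau$, the complex $\Delta'=\lk(\tau\setminus w)$ is the union of $\Delta'-w$ and a cone, meeting in $\lk\tau$. Since $\widetilde H_\lambda(\Delta')=0$, the Mayer--Vietoris sequence embeds $\widetilde H_{\lambda-1}(\lk\tau)$ in $\widetilde H_{\lambda-1}(\Delta'-w)$. Now $\Delta'-w$ is the link of $\tau\setminus w$ in $\Delta_x-w$, whose Leray number is at most $\lambda$. Repeating the argument gives $\widetilde H_{\lambda-1}(\Delta_x-\tau)\ne0$. Finally, $\tau=\sep(x,y)$, where $y$ is the antipode of $x$ in the cube corresponding to $\tau$.
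\end{proof}

\subsection{Modules supported on one orbit}
Fix a $\Gamma$-orbit $\cO\subset\Spec R$ of primes of height $d$, and set
\[ \hA=\bigoplus_{\fp\in\cO,\ g\in\Gamma}A_g\otimes_RR_\fp,\qquad B=\bigoplus_{\fp\in\cO,\ g\in\Gamma}A_g\otimes_R\kappa(\fp).\]
The product of $A_h\otimes R_{\fp'}$ with $A_g\otimes R_\fp$ is taken in $K\otimes A$ if $\fp'=\sigma^g(\fp)$, and is zero otherwise. This makes $\hA$ a ring with idempotents $1_\fp\in R_\fp$, and $B$ is a quotient of it. Each $B1_\fp$ is a noetherian module, because its submodules are generated by their intersections with $A/A\fp$.

Every $\hA$-module is an $A$-module, and $\hA1_\fp=A\otimes_RR_\fp$ is flat over $A$. In the other direction, the exact functor $M\mapsto\bigoplus_{\fp\in\cO}M_\fp$ takes flat $A$-modules to flat $\hA$-modules. It fixes every $B$-module, since distinct primes of $\cO$ are incomparable. Hence
\begin{equation}\label{eq.fd}
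\fd_AM=\fd_{\hA}M\qquad\text{for every $B$-module } M.
\end{equation}

We also need a positively graded version of $\hA$. Let $\ell_\fp(g)$ be the number of walls in $W_\fp$ that separate $0$ from $g$. Give $A_g\otimes\fp^iR_\fp$ the \emph{weight} $2i+\ell_\fp(g)$. By \eqref{eq.wall} this defines a multiplicative descending filtration. Let $E$ be the associated graded ring, which is graded both by weight and by $\Gamma$.

Let $\Xi$ denote either $\hA$ or $E$, and accordingly let $S_\fp$ denote $R_\fp$ or the polynomial ring $\gr R_\fp$. In both cases $B$ is a quotient of $\Xi$, and $B1_\fp=\Xi1_\fp\otimes_{S_\fp}\kappa(\fp)$. The degree $g$ part of $\Xi1_\fp$ is free of rank one on each side, and its left and right actions are related by $\sigma^g\colon S_\fp\to S_{\sigma^g(\fp)}$.

For a nonzero finitely generated $B$-module $M$, let $\gamma(M)$ be the supremum of those $i$ with $\Ext^i_B(M,B1_\fp)\ne0$ for some $\fp$.

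\begin{lemma}\label{lem.rees}
Let $M$ be a nonzero finitely generated $B$-module. Then $M$ has a resolution by finitely generated projective $\Xi$-modules. If $\fd_\Xi M<\infty$, then $\fd_\Xi M=\pd_\Xi M=d+\gamma(M)$.
\end{lemma}
\begin{proof}
The Koszul complex over $S_\fp$ gives a finite resolution of $B1_\fp$ by finitely generated projective $\Xi$-modules. Since each $B1_\fp$ is noetherian, the first claim follows. So if $\fd_\Xi M$ is finite, it equals $\pd_\Xi M$, and it is the largest $i$ with some $\Ext^i_\Xi(M,\Xi1_\fp)\ne0$.

Let $J^\bullet$ be the minimal injective resolution of $S_\fp$. We have $\Ext_\Xi(B1_{\fp'},N)=\Ext_{S_{\fp'}}(\kappa(\fp'),1_{\fp'}N)$, so the resolution $\Xi1_\fp\otimes_{S_\fp}J^\bullet$ is acyclic for $\Hom_\Xi(B,-)$. Also, $\Hom_{S_\fp}(\kappa(\fp),J^\bullet)$ is $\kappa(\fp)$ placed in degree $d$. Thus the unitary $B$-module $\Ext^j_\Xi(B,\Xi1_\fp)$ is $B1_\fp$ for $j=d$ and zero otherwise. The change of rings spectral sequence gives $\Ext^{d+i}_\Xi(M,\Xi1_\fp)\cong\Ext^i_B(M,B1_\fp)$.
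\end{proof}

Let $E^0$ be the weight zero part of $E$. It is a quotient of $B$, and
\[L(\fp)=E^01_\fp=\bigoplus_{g\sim_\fp0}A_g\otimes\kappa(\fp)\]
is a graded, hence free, right module over $1_\fp E^01_\fp=D_\fp$. If $1_{\fp'}E^01_\fp\ne0$, then $1_\fp$ and $1_{\fp'}$ are isomorphic idempotents of $E^0$. So every $E^0$-module is a direct sum of modules $L(\fp)\otimes_{D_\fp}V$.

\begin{lemma}\label{lem.induced}
For a nonzero $D_\fp$-module $V$ we have $\fd_\Xi(L(\fp)\otimes_{D_\fp}V)\le d+\lambda(\fp)+\pd V$, with equality if $V$ is finitely generated.
\end{lemma}
\begin{proof}
A $\Gamma$-graded $\Xi$-module $M$ is the direct sum of the submodules $\bigoplus_x1_{\sigma^x(\fp)}M_x$, for $\fp\in\cO$. Up to Morita equivalence, the summand for $\fp$ is a module over the algebra \eqref{eq.wall} on $T_\fp$ with coefficients in $S_\fp$. When $\Xi=E$, each $f_w$ is replaced by its class in $\fp R_\fp/\fp^2R_\fp$, which preserves normal crossings. The module $L(\fp)$ corresponds to the simple module at the chamber of $0$. It has finite flat dimension by Proposition \ref{prop.wall}, applied after localizing $S_\fp$ at the origin when $\Xi=E$.

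In the same way, graded $B$-modules are sums of modules over the algebras $\Lambda_\fp\otimes\kappa(\fp)$, and the shifts of the $B1_{\fp'}$ are the projectives at their points. As $L(\fp)$ has a graded resolution by finitely generated projectives, Lemma \ref{lem.leray} gives $\gamma(L(\fp))=\lambda(\fp)$. By Lemma \ref{lem.rees}, $\pd_\Xi L(\fp)$ equals $b=d+\lambda(\fp)$. Resolving $V$ gives the inequality.

Let $V$ be finitely generated with $\pd V=a$. Choose $N=\Xi1_{\fp'}$ with $\Ext^b_\Xi(L(\fp),N)\ne0$. This $D_\fp$-module is graded, hence free. The corner term of the spectral sequence
\[ \Ext^i_{D_\fp}\big(V,\Ext^j_\Xi(L(\fp),N)\big)\Longrightarrow\Ext^{i+j}_\Xi(L(\fp)\otimes_{D_\fp}V,N)\]
at $(i,j)=(a,b)$ is therefore nonzero. Equality follows by Lemma \ref{lem.rees}.
\end{proof}

\begin{proposition}\label{prop.orbit}
The maximum of $\fd_AM$ over all $B$-modules $M$ is $r_\cO=\max_{\fp\in\cO}(d+\lambda(\fp)+\gldim D_\fp)$.
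\end{proposition}
\begin{proof}
The value $r_\cO$ is attained, by Lemma \ref{lem.induced} and \eqref{eq.fd}. We claim $\wdim E\le r_\cO$. Let $i>r_\cO$. Let $N$ and $M$ be right and left $E$-modules that are graded by weight and bounded below. In any fixed weight, $\Tor_i^E(N,M)$ agrees with $\Tor_i^E(N,M/M_{\ge j})$ for large $j$. The module $M/M_{\ge j}$ has a finite filtration by $E^0$-modules, so this group vanishes by Lemma \ref{lem.induced}.

Now let $N$ and $M$ be arbitrary, and give them the ascending filtrations defined by sets of generators. A graded projective resolution of $\gr M$ lifts to a filtered one of $M$, as in \cite[7.6.17]{MR}. So $\Tor_i^E(\gr N,\gr M)=0$ implies $\Tor_i^E(N,M)=0$, which proves the claim.

A nonzero finitely generated $B$-module $M$ thus has finite flat dimension over $E$, and also over $\hA$ by \eqref{eq.fd}. Lemma \ref{lem.rees} gives
\[\fd_AM=d+\gamma(M)=\fd_EM\le r_\cO.\]
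The general case follows by taking direct limits.
\end{proof}

\begin{theorem}\label{thm.formula}
If $A$ satisfies Hypothesis \ref{hyp.formula}, then
\[ \gldim A=\max_{\fp\in\Spec R}\big(\hgt\fp+\lambda(\fp)+\gldim D_\fp\big).\]
\end{theorem}
\begin{proof}
Let $r$ be the right side. As $A$ is noetherian, $\gldim A=\wdim A$, and this is at least $r$ by Proposition \ref{prop.orbit}. We show by descending induction on $k$ that $\fd M\le r$ whenever the $R$-support of $M$ consists of primes of height at least $k$. This is trivial for $k>\dim R$.

Each element of $M$ has only finitely many primes of height $k$ in its support. So there is an $A$-linear map $\theta\colon M\to M'=\bigoplus_{\hgt\fp=k}M_\fp$. Its kernel and cokernel are supported in height at least $k+1$, so they have flat dimension at most $r$. Each $M_\fp$ is $\fp$-power torsion. The annihilators of these powers give an exhaustive ascending filtration of $M'$ whose factors are direct sums of $B$-modules, for various orbits. Hence $\fd M'\le r$. It follows that the image of $\theta$, and then $M$, has flat dimension at most $r$.
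\end{proof}

\section{Walls of TGWAs}\label{sec.walls}

In this section we show that the walls of a TGWA stay close to rational hyperplanes. This implies the noetherian property, so that Theorem \ref{thm.formula} applies.

\begin{hypothesis}\label{hyp.tgwa}
The algebra $A$ is a flat TGWA of finite global dimension.
\end{hypothesis}

If $A_{x-z}A_{z-y}=A_{x-y}$, then no wall separates $z$ from both $x$ and $y$. We apply this to the spanning words of Section \ref{sec.tgwa}. Since $A_{k\be_i}=R(X_i^+)^k$ for $k\ge0$, a line $x+\ZZ\be_i$ crosses a wall at most once. Since $X_i^+$ and $X_j^-$ commute up to a scalar for $i\neq j$, each side of a wall is closed under coordinatewise minimum and maximum.

\begin{lemma}\label{lem.linear}
Assume Hypothesis \ref{hyp.tgwa}. Let $H$ be a side of a wall, and let $\Gamma_H=\{g:H+g=H\}$. There are a nonzero homomorphism $\alpha_H\colon\Gamma\to\ZZ$ and $N\in\NN$ such that:
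\begin{enumerate}
\item $\Gamma_H$ is a subgroup of finite index in $\ker\alpha_H$, and $\{\alpha_H>N\}\subset H\subset\{\alpha_H\ge-N\}$;
\item if $x\in H$ and $\alpha_H(\be_i)(y_i-x_i)\ge0$ for all $i$, then $y\in H$;
\item at most one of the $\alpha_H(\be_i)$ is positive and at most one is negative.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Translation permutes the walls, and only finitely many walls separate $0$ from $\be_i$. So only finitely many edges of the Cayley graph of $\Gamma/\Gamma_H$ join $H/\Gamma_H$ to its complement. Some line $x+\ZZ\be_i$ crosses the wall, and it does so exactly once. Hence $\be_i$ has infinite order modulo $\Gamma_H$, and both $H/\Gamma_H$ and its complement are infinite. A finitely generated abelian group with more than one end has rank one. The two ends lie on opposite sides of the wall, which gives (1).

(2) If $\alpha_H(\be_i)>0$, then each line $x+\ZZ\be_i$ enters $H$ once and never leaves it. The case $\alpha_H(\be_i)<0$ is symmetric. If $\alpha_H(\be_i)=0$, then $H$ is periodic along each such line, so the line does not cross the wall.

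(3) Suppose $a=\alpha_H(\be_i)$ and $b=\alpha_H(\be_j)$ are positive, with $i\ne j$. For large $k$, both $k(2b\be_i-a\be_j)$ and $k(2a\be_j-b\be_i)$ lie in $H$, but their minimum does not. This is a contradiction. For negative values, use the other side.
\end{proof}

\begin{theorem}\label{thm.noeth}
A flat TGWA of finite global dimension is noetherian. Hence its global dimension is given by Theorem \ref{thm.formula}.
\end{theorem}
\begin{proof}
In this proof we also count the hyperplanes $x_i=k+\frac12$, for $k\in\ZZ$, as walls. There are finitely many walls up to translation. Write $g\preceq h$ if every wall separating $0$ from $g$ also separates $0$ from $h$.

We claim that every sequence $(g_k)$ in $\Gamma$ has an infinite subsequence that is nondecreasing for $\preceq$. For each orbit of walls, choose a side $H$ of a representative. Pass to a subsequence on which either $g_k$ is constant modulo $\Gamma_H$, or $0,\alpha_H(g_1),\alpha_H(g_2),\dots$ is monotone with gaps larger than $2N$. By Lemma \ref{lem.linear}(1), the sequence $0,g_1,g_2,\dots$ then changes sides at most once for each translate of $H$. This proves the claim.

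Let $\ell(g)$ count the walls separating $0$ from $g$. This function is subadditive and has finite level sets. Well-order $\Gamma$ first by $\ell$ and then lexicographically. For a left ideal $I$, the leading terms of degree $g$ of elements of $I$, together with $0$, form a module $A_gJ_g(I)$, where $J_g(I)$ is an ideal of $R$. Suppose $g\preceq h$. Then $\ell(h)=\ell(g)+\ell(h-g)$, so $g'<g$ implies $g'+h-g<h$. Also $A_{h-g}A_g=A_h$ by \eqref{eq.mult}. Hence $J_g(I)\subset J_h(I)$.

A chain $I_1\subsetneq I_2\subsetneq\cdots$ of left ideals gives degrees $g_k$ with $J_{g_k}(I_k)\subsetneq J_{g_k}(I_{k+1})$. Along a nondecreasing subsequence, the ideals $J_{g_k}(I_k)$ strictly increase. This is impossible in $R$. Right ideals are treated in the same way.
\end{proof}

\subsection{Examples}
Recall that $A$ is a GWA if $\mu_{ij}=1$ and $\sigma_i(t_j)=t_j$ for all $i\ne j$. The rank one case of the next result goes back to \cite{Ho,Jo,Ba}.

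\begin{corollary}\label{cor.gwa}
Let $A$ be a GWA of rank $n$ over a commutative noetherian domain $R$. Then $\gldim A<\infty$ if and only if $R$ is regular of finite dimension and, for each maximal ideal $\fm$, those $t_i$ that lie in $\fm$ are part of a regular system of parameters of $R_\fm$. In this case, with $Z_i(\fp)=\{k\in\ZZ:\sigma_i^{-k}(t_i)\in\fp\}$,
\[ \gldim A=\max_\fp\Big(\hgt\fp+\#\{i:|Z_i(\fp)|\ge2\}+\rank\Gamma_\fp\Big),\]
where $\Gamma_\fp$ consists of the $g$ with $\sigma^g(\fp)=\fp$ and $g_i=0$ whenever $Z_i(\fp)\ne\emptyset$.
\end{corollary}
\begin{proof}
We may assume $R$ is regular. By Lemma \ref{lem.paths}, $\Lambda_\fp$ has the form \eqref{eq.wall}, with a coordinate for each $i$ and $k\in Z_i(\fp)$, and with $f_{(i,k)}=\sigma_i^{-k}(t_i)$ up to a unit. The set $T_\fp$ is a product of $n$ paths, so it is lopsided. A cube uses at most one $k_i$ for each $i$, and $\sigma_i^{-k_i}(t_i)=\sigma^{-(k_1,\dots,k_n)}(t_i)$. Proposition \ref{prop.wall} now gives the criterion.

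Each link is a join of $n$ sets with at most two points. Its Leray number is the number of factors with two points. As $\fp$ runs through its orbit, all links of $T_\fp$ occur at $0$. If $\sigma^g(\fp)=\fp$, then $Z_i(\fp)+g_i=Z_i(\fp)$, which gives the description of $\Gamma_\fp$. Finally, $D_\fp$ is a skew group ring because the $X_i^+$ commute, so Remark \ref{rem.cross} applies.
\end{proof}

Over a Dedekind domain, condition (3) of Theorem \ref{thm.finite} follows from (2). So an arbitrary TGWA over a Dedekind domain has finite global dimension if and only if every $T_\fq$ is a tree.

We make this explicit for the noncommutative Kleinian fiber products. Here $n=2$, $R=\CC[h]$, $\mu_{ij}=1$, and $\sigma_i(h)=h-\beta_i$. We assume that $(\beta_1,\beta_2)\ne0$ and that $t_1t_2$ is not constant. By a theorem of Hartwig and Rosso (see \cite[Section 1]{Ha}), each maximal ideal $\fq$ has stabilizer $\ZZ v$ for a fixed nonzero $v\in\NN^2$. Moreover, the edges with label in $\fq$, counted with multiplicity, are those crossed by a finite multiset of $v$-periodic north-east paths in the dual lattice. Call these the \emph{$\fq$-paths}.

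\begin{corollary}
Let $A$ be a Kleinian fiber product as above. If two $\fq$-paths share a vertex for some $\fq$, then $\gldim A=\infty$. Otherwise $\gldim A=3$ if some $\fq$ has at least two paths, and $\gldim A=2$ if not.
\end{corollary}
\begin{proof}
If the $\fq$-paths are disjoint, the chambers are the $v$-periodic strips they cut out, and $T_\fq$ is a path. Then $\gldim D_\fq=1$, and $\lambda(\fq)$ is $1$ or $0$ according as the chamber of $0$ has two neighbors or fewer. The zero ideal contributes at most $2$. This gives the finite values.

Conversely, suppose $\gldim A<\infty$ and two $\fq$-paths meet in the unit square with lower left corner $x$. The edge labels of that square have total valuation at least four. By Lemma \ref{lem.linear}(2) and (3), a wall meeting the square crosses exactly two of its edges and separates $x+\be_1$ from $x+\be_2$. So two edges of the tree $T_\fq$ separate these points. Let $H\subsetneq H'$ be their sides containing $x+\be_1$. By the same lemma, $H'\setminus H$ misses the line $x+\be_1+\ZZ(\be_1-\be_2)$.

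On the other hand, $H'\setminus H$ is nonempty and stable under a multiple of $v$. It is connected by lattice paths, since a path whose label has least valuation crosses no edge of $T_\fq$ twice. So it meets that line, a contradiction.
\end{proof}

\begin{example}\label{ex.plane}
We return to Example \ref{ex.intro}. A prime contains at most one member of each of the families $h_1+k$, $h_2+k$, and $h_1-h_2-c+k$, for $k\in\ZZ$. These elements label the edges crossed by the lines $x_1=k+\frac12$, $x_2=k+\frac12$, and $x_1-x_2=k+\frac12$, respectively. Given at most one line of each kind, any two lattice points are joined by an L-shaped path crossing each line at most once. So Lemma \ref{lem.paths} applies, and these lines are the walls.

If at most two walls occur, then $T_\fp$ is a cube with normal crossings and $\lambda(\fp)=0$. Since $\hgt\fp+\rank\Gamma_\fp\le2$, we get $\gldim A(c)=2$ for $c\notin\ZZ$. For $c\in\ZZ$, three walls occur on the orbit of $(h_1,h_2)$. Six of the eight possible regions are unbounded, and the other two are
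\[ \{x_1\ge1,\ x_2\le0,\ x_1-x_2\le c\},\qquad\{x_1\le0,\ x_2\ge1,\ x_1-x_2\ge c+1\}.\]
For $c\in\{0,-1\}$ both are empty, so $T_\fp$ is not lopsided. Otherwise exactly one is nonempty, and $T_\fp$ is a cube with one vertex removed. The link of the bounded chamber is the boundary of a triangle, so $\gldim A(c)=2+2+0=4$.
\end{example}

\section{Fixed rings}\label{sec.fix}

In this section we decide when finite global dimension passes to a fixed ring.

\begin{hypothesis}\label{hyp.group}
Let $A$ satisfy Hypothesis \ref{hyp.tgwa}, and let $G=G_0\times G_1$, where
\begin{enumerate}
\item $G_0$ is a finite group of $\kk$-algebra automorphisms of $A$ that preserve $R$ and fix every $X_i^\pm$, and $|G_0|\in\kk^\times$;
\item $G_1$ is a finite subgroup of $(\kk^\times)^n$, where $(a_1,\dots,a_n)$ fixes $R$ pointwise and sends $X_i^\pm$ to $a_i^{\pm1}X_i^\pm$.
\end{enumerate}
Let $\Gamma'\subset\Gamma$ be the subgroup of finite index for which $A^{G_1}=A^{(\Gamma')}$.
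\end{hypothesis}

If $\phi$ satisfies \cite[Hypothesis 3.1]{GR} and its order is invertible in $\kk$, then $\langle\phi\rangle$ has this form, because the orders appearing there are coprime. We need no coprimality, and $A^G$ need not be known to be a TGWA.

The key point is that a segment can be prolonged without recrossing walls, even though the walls need not be straight.

\begin{lemma}\label{lem.extend}
Assume Hypothesis \ref{hyp.tgwa}. Let $\fp\in\Spec R$ and $x,y\in\Gamma$. Let $\mathcal H$ be the set of sides of walls in $W_\fp$ that contain $x$ but not $y$. Then there is $v\in\Gamma$ with $\alpha_H(v)>0$ for all $H\in\mathcal H$.
\end{lemma}
\begin{proof}
Let $\varepsilon_i\in\{0,\pm1\}$ be the sign of $x_i-y_i$. We look for $v=\sum\varepsilon_iv_i\be_i$ with all $v_i>0$. By Lemma \ref{lem.linear}(2) and (3), each $\alpha_H(v)$ is a linear form in at most two of the $v_i$, with at least one positive coefficient. The only conditions to be met thus have the form $a_Hv_j>b_Hv_i$, where $a_H,b_H>0$ and $\varepsilon_i=\varepsilon_j\ne0$. For each of these draw an arrow $i\to j$. Taking logarithms, we see that the system has a positive real solution, and hence an integral one, provided $\prod b_H/a_H<1$ around every simple directed cycle.

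Suppose some cycle has product at least $1$. Its vertices have a common sign $\varepsilon$. By imposing equality along all of its arrows but one, we find $u=\varepsilon\sum u_i\be_i$, summed over the cycle with integers $u_i>0$, such that $\alpha_H(u)\le0$ for every $H$ on the cycle. Let $k$ be large and sufficiently divisible. By Lemma \ref{lem.linear}(1), the point $x'=x-ku$ lies in every such $H$. Also $\varepsilon(x'_i-y_i)<0$ at every vertex $i$ of the cycle.

By flatness, a single word generates $\Lambda_{x'x}\otimes R_\fp$. No wall of $W_\fp$ separates a vertex of the corresponding lattice path from both $x$ and $x'$. So this path stays in each $H$ on the cycle. Starting from $x$, let $z$ be its first point with $z_j=y_j$ for some vertex $j$ of the cycle. Let $H$ give the arrow $i\to j$ of the cycle. Then $\varepsilon(z_i-y_i)\ge0$, so $z\in H$ implies $y\in H$ by Lemma \ref{lem.linear}(2). This is a contradiction.
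\end{proof}

\begin{proposition}\label{prop.veronese}
Assume Hypothesis \ref{hyp.tgwa}, and let $\Gamma'\subset\Gamma$ have finite index. Then $\gldim A^{(\Gamma')}<\infty$ if and only if $\Gamma'$ meets every $\fp$-chamber, for every prime $\fp$.
\end{proposition}
\begin{proof}
Let $T'\subset T_\fp$ be the set of chambers that meet $\Gamma'$. The local order of $A^{(\Gamma')}$ at $\fp$ is $\Lambda(T',f)$. Sufficiency thus follows from Lemma \ref{lem.local}.

Conversely, let $\gldim A^{(\Gamma')}<\infty$, so that $T'$ is lopsided. Suppose $x\in T_\fp\setminus T'$. By Lemma \ref{lem.contract}, every other point of $T_\fp$ is separated from $x$ by a vertex of the finite complex $\Delta_x$. So there is a finite nonempty set $U$ of walls, minimal with the property that no point of $T'$ agrees with $x$ on $U$.

Let $T'_U$ be the projection of $T'$ to $\{0,1\}^U$, which is lopsided by Remark \ref{rem.proj}. For $V\subset U$, let $x^V$ be obtained from $x|_U$ by changing the coordinates in $V$. We claim $x^V\in T'_U$ for all $V\ne\emptyset$. For $|V|=1$ this is the minimality of $U$. If $V$ were a smallest counterexample, then $T'_U$ would contain all of the face spanned by $x^\emptyset$ and $x^V$ except for these two opposite vertices. This is impossible, so the claim holds.

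Taking $V=U$, we find a point $y$ that is separated from $x$ by every wall in $U$. Let $v$ be as in Lemma \ref{lem.extend}. A large and sufficiently divisible multiple of $v$ lies in $\Gamma'$ and agrees with $x$ on $U$, a contradiction.
\end{proof}

The \emph{inertia group} of a maximal ideal $\fm$ consists of the elements of $G_0$ that preserve $\fm$ and act trivially on $R/\fm$. The extension $A^{G_1}\subset A$ is \emph{Galois} when $A$ is strongly graded by the character group $\Gamma/\Gamma'$ of $G_1$.

\begin{theorem}\label{thm.stc}
Assume Hypothesis \ref{hyp.group}. Then $A^G$ has finite global dimension if and only if both of the following hold:
\begin{enumerate}
\item for every maximal ideal $\fm$ of $R$, the inertia group acts on $\fm/\fm^2$ as a group generated by pseudo-reflections;
\item the extension $A^{G_1}\subset A$ is Galois; equivalently, $\Gamma'$ meets every $\fp$-chamber, for every prime $\fp$.
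\end{enumerate}
In this case $\gldim A^G$ is given by Theorem \ref{thm.formula}.
\end{theorem}
\begin{proof}
Strong grading means that $\sum_{y\in\Gamma'}\delta(x,y)=R$ for all $x$. This gives the equivalence in (2). Set $R'=R^{G_0}$ and $A'=A^{G_0}$. The ring $R'$ is normal, and it is noetherian because it is a direct summand of $R$. So $R$ is finite over $R'$. By the local form of the Shephard--Todd--Chevalley Theorem \cite{Se,Av}, condition (1) holds if and only if $R'$ is regular.

The group $G_0$ fixes the $t_i$ and commutes with the $\sigma_i$. By averaging, $A'_g$ is spanned over $R'$ by the words of degree $g$. As $A'$ is a domain, it is the TGWA $\mathcal A_\mu(R',\sigma,t)$. Let $\fp\in\Spec R$ and $\fp'=\fp\cap R'$. A word that generates $A_g$ at $\fp$ does so at every prime over $\fp'$, because these primes are conjugate under $G_0$. Taking invariants shows that it generates $A'_g$ at $\fp'$. Hence $A'$ is flat. Choosing the $u_x$ to be words, we see that its $\fp'$-chambers are the $\fp$-chambers of $A$, and that its local orders satisfy
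\[\Lambda'_{\fp'}\otimes_{R'_{\fp'}}R_\fp=\Lambda_\fp.\]

Thus $A^G=(A')^{(\Gamma')}$ is reversible and crystalline over $R'$. If $\gldim A^G<\infty$, then $R'$ is regular by Lemma \ref{lem.local}. We may therefore assume (1). A finite extension of regular domains is flat, so $R_\fp$ is faithfully flat over $R'_{\fp'}$ and $\wdim\Lambda'_{\fp'}\le\wdim\Lambda_\fp$. Hence $A'$ satisfies Hypothesis \ref{hyp.tgwa}. By Proposition \ref{prop.veronese}, $\gldim A^G<\infty$ if and only if (2) holds.

Finally, $A^G$ is a bimodule direct summand of the noetherian ring $A$. So it is noetherian, and Theorem \ref{thm.formula} applies.
\end{proof}

\begin{example}
Let $c$ be a positive integer. Let $\phi$ be the automorphism of $A(c)$ that fixes $R$ and $X_2^\pm$ and sends $X_1^\pm$ to $\zeta^{\pm1}X_1^\pm$, where $\zeta$ has order $m$. Then $\Gamma'=m\ZZ\times\ZZ$. Every unbounded chamber meets $\Gamma'$. The bounded chambers are the translates of the triangle in Example \ref{ex.plane}, on which $x_1$ takes the values $1,\dots,c$. Hence $A(c)^\phi$ has finite global dimension if and only if $m\le c$, and in that case $\gldim A(c)^\phi=4$.
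\end{example}

\end{document}
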